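# Strong normalisation in the resource control cube: a counterexample, a repair, and exact bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghilezan, Ivetić, Lescanne and Likavec state that intersection types characterise strong normalisation in all eight calculi of their resource control cube. We show that this fails in two of the eight, and repair those two by generalising two rules. We then prove a quantitative theorem for the whole cube: the maximal numbers of β-steps and substitution steps equal the minimal cost of a non-idempotent type derivation. The same derivations give a sharp quadratic bound on all logical steps, permutations included. With structural steps also counted, we obtain a cubic bound in six calculi and show that no polynomial bound holds in the remaining two.

## 1. Introduction

The resource control cube [1] consists of four natural deduction calculi $\lambda_R$ and four sequent calculi $\lambda^{\mathsf{Gtz}}_R$. The set $R\subseteq\{\mathsf c,\mathsf w\}$ says whether contraction and weakening are explicit. The sequent calculi have *logical* rules $\beta,\sigma,\pi,\mu$, where $\sigma$ performs a substitution and $\pi$ permutes cuts. *Structural* rules move and remove contractions and weakenings.

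The main theorem of [1] states that, in each calculus, a term is strongly normalising (SN) if and only if it is typeable in an idempotent intersection type system, here called $\cap_R$. A similar statement for $R=\{\mathsf c,\mathsf w\}$ appears in [2].

### Previous results

- For $R=\emptyset$ the characterisation is known. The natural deduction case is classical [3]. The sequent case is due to Espírito Santo, Ivetić and Likavec [4]. Neither result measures reductions.
- Bernadet and Graham-Lengrand [5] obtain exact measures of longest reductions from non-idempotent types for three natural deduction calculi, one with explicit weakening and contraction. See also [6], and [7] for proof nets.
- Kesner and Ventura [8] characterise SN by non-idempotent types for a focused calculus in Herbelin's syntax.
- Espírito Santo, Kesner and Peyrot [9] treat generalised applications, which have a rule $\pi$. As they point out, their bound covers β-steps but not π-steps.

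I know of no exact measure for $\lambda^{\mathsf{Gtz}}_R$, and no bound on its π-steps in terms of intersection type derivations, even for $R=\emptyset$.

### New results

Let $C$ range over possibly empty lists of contractions. The *completed cube* is obtained by generalising the sequent rules $\beta$ and $\pi$ to

$$(\lambda x.t)\,(C[u::k])\to_\beta C[u(\hat x.tk)],\qquad (C[tk])\,k'\to_\pi C[t(k@k')].$$

The original rules are the case of empty $C$. Only $\lambda^{\mathsf{Gtz}}_{\mathsf c}$ and $\lambda^{\mathsf{Gtz}}_{\mathsf{cw}}$ are changed.

**Theorem A.** Let $\mathsf c\in R$. With its original rules, $\lambda^{\mathsf{Gtz}}_R$ has normal forms that are not typeable in $\cap_R$. This remains true if only one of $\beta,\pi$ is generalised. Moreover, no type system characterises SN for the original rules if typeability of the reduct of a root γ-step (a step pushing a contraction inwards) implies typeability of the redex.

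Section 4 defines a non-idempotent system $\mathcal Q$. A derivation $\Pi$ has a cost in $\mathbb N^2$ and two sizes $m(\Pi)\le N(\Pi)$, both at most its number of rule instances. It is *full* if every weakening is typed with a nonempty multiset. We write $t^\flat$ for $t$ with its resource operators erased, and order $\mathbb N^2$ componentwise.

**Theorem B.** For a term $t$ of any calculus of the completed cube, the following are equivalent:

1. $t$ is SN.
2. $t$ is typeable in $\cap_R$.
3. $t$ is typeable in $\mathcal Q$.
4. $t$ has a full derivation in $\mathcal Q$.
5. $t^\flat$ is SN.

If these hold and $t$ is a sequent term, then
$$\max_{\text{reductions from }t}(\#\beta,\#\sigma)\;=\;\min_{\Pi\text{ typing }t}\operatorname{cost}(\Pi).$$
Each extremum is attained in both coordinates at once, and the value depends only on $t^\flat$. For natural deduction terms, the same holds for $\#\beta$ and the first coordinate of the cost.

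**Theorem C.** Let $\Pi$ type a term $t$ of the completed cube, and put $m=m(\Pi)$ and $N=N(\Pi)$.

1. Every reduction from $t$ has at most $\binom{m+1}{2}$ logical steps. In each sequent calculus this bound is attained for every $m$.
2. If $R\ne\{\mathsf c\}$ and $\Pi$ is full, every reduction from $t$ has at most $7N^3$ steps in total. The exponent 3 is optimal for $\lambda^{\mathsf{Gtz}}_{\mathsf{cw}}$, even with its original rules.
3. In both calculi with $R=\{\mathsf c\}$, there are terms with full derivations of $O(n)$ rule instances and reductions of length at least $2^n$.

All the upper bounds also apply to the original rules. For the pure λ-calculus, the exact formula is a variant of [5, 6] and is included for uniformity. The only external result used is the characterisation for $R=\emptyset$, stated in Section 7.

Several ingredients are borrowed. Measuring reduction by derivation size follows de Carvalho [10]. Arrows between multisets occur in Ehrhard's call-by-value system [11]. A special type for abstractions that are never applied comes from [6]. Rules acting at a distance follow [12], and completeness by expansion at the root follows [4].

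## 2. The calculi

### Syntax

Sequent *terms* and *contexts*, together called *expressions* $e$, are

$$t,u,v::=x\mid\lambda x.t\mid tk\mid x\odot t\mid x<^y_z t,\qquad k::=\hat x.t\mid t::k\mid x\odot k\mid x<^y_z k.$$

The *logical constructors* are abstraction, cut $tk$, selection $\hat x.t$ (which binds $x$), and cons $t::k$. Variables also count as constructors, but not as logical ones.

The weakening $x\odot e$ exists if $\mathsf w\in R$, and the contraction $x<^y_z e$ exists if $\mathsf c\in R$. In both, $x$ is free and $e$ is the *body*. A contraction binds the distinct variables $y,z$. Bound variables are always chosen fresh. An expression without these two operators is *pure*.

All expressions are *well formed*:

- in $x\odot e$ and $x<^y_z e$, we have $x\notin fv(e)$;
- if $\mathsf c\in R$, the two components of a cut or cons share no free variable;
- if $\mathsf w\in R$, every bound variable is free in the scope of its binder.

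A context is a sequence of conses, weakenings and contractions ending in a selection. This sequence is its *spine*. Let $\ell(k)\ge1$ be the number of logical constructors on the spine of $k$. We put $\iota=\hat y.y$.

Substitution is as usual on variables. It commutes with logical constructors and with contractions on other variables. Its remaining clauses are

$$\begin{aligned}
(y\odot e)[t/x]&=(\{y\}\setminus fv(t))\odot e[t/x]\qquad(y\ne x),\\
(x\odot e)[t/x]&=(fv(t)\setminus fv(e))\odot e,\\
(x<^{x_1}_{x_2}e)[t/x]&=fv(t)<^{fv(t_1)}_{fv(t_2)}e[t_1/x_1][t_2/x_2].
\end{aligned}$$

Here $t_1,t_2$ are copies of $t$ with fresh free variables, and a set of variables stands for a list of operators. The recursion terminates: first compare the number of contractions that hereditarily split the substituted variable, then the size of the expression.

Append is defined by $(\hat x.t)@k'=\hat x.tk'$ and $(x\odot k)@k'=(\{x\}\setminus fv(k'))\odot(k@k')$. It commutes with the conses and contractions of the spine.

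### Rules

The logical rules are $\beta$ and $\pi$ as in Section 1, together with

$$t(\hat x.v)\to_\sigma v[t/x],\qquad \hat x.xk\to_\mu k\quad(x\notin fv(k)).$$

A *frame* $F$ is one of $\lambda a.\square$, $\square k$, $t\square$, $\hat a.\square$, $\square::k$, $t::\square$. The structural rules are

$$\begin{array}{lll}
(\gamma)&x<^y_zF[e]\to F[x<^y_ze]&y,z\notin fv(F),\\
(\gamma_0)&x<^y_z a\to a,\qquad x<^y_z y\to x&a\text{ a variable},\ a\ne y,z,\\
(\omega)&F[x\odot e]\to(\{x\}\setminus fv(F))\odot F[e]&F\text{ does not bind }x,\\
(\gamma\omega_1)&x<^y_z(a\odot e)\to a\odot(x<^y_ze)&a\ne y,z,\\
(\gamma\omega_2)&x<^y_z(y\odot e)\to e[x/z].
\end{array}$$

The $\gamma_0$-redexes are well formed only for $R=\{\mathsf c\}$.

Rules apply at any position, modulo a congruence $\equiv$ whose uses are not counted as steps. It is generated by swapping adjacent weakenings, swapping adjacent independent contractions, and

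$$x<^y_ze\equiv x<^z_ye,\qquad x<^y_z(y<^a_be)\equiv x<^y_a(y<^z_be).$$

Natural deduction terms have an application $ML$ in place of cuts and contexts, with the same conventions. Their logical rule is $(\lambda x.M)L\to_\beta M[L/x]$. Their frames are $\lambda a.\square$, $\square L$ and $M\square$.

Apart from the generalised $\beta$ and $\pi$, these are the definitions of [1], with three clerical adjustments:

- We write out the usual side condition of $\mu$.
- Append drops a weakening that has become redundant. This matters only for $R=\{\mathsf w\}$.
- As in [13], $x$ is free in $x<^y_ze$ even when $y,z$ are unused. This matters only for $R=\{\mathsf c\}$. Otherwise $(\lambda a.x<^y_za)x$ would be well formed and have an ill-formed reduct.

The counterexamples of Theorem A do not depend on these adjustments. With them, reduction preserves well-formedness and creates no free variable. If $\mathsf w\in R$, it also loses none.

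### Embedding natural deduction

Put $(ML)^\circ=M^\circ(L^\circ::\iota)$, and let $(\cdot)^\circ$ commute with the other constructors. This map preserves free variables and $\equiv$, and commutes with substitution. A structural step becomes one or two structural steps. A β-step becomes

$$(\lambda x.M^\circ)(L^\circ::\iota)\to_\beta L^\circ(\hat x.M^\circ\iota)\to_\sigma L^\circ(\hat x.M^\circ)\to_\sigma M^\circ[L^\circ/x].$$

By a $\mathcal Q$-derivation of $M$ we mean one of $M^\circ$. It therefore suffices to prove upper bounds for sequent terms.

## 3. Structural steps and erasure

For $\mathsf w\in R$, define $H(e)=\Phi(e)+\Psi(e)$ as follows.

- $\Phi(e)$ counts the pairs consisting of a weakening and a non-weakening constructor outside its body.
- $\Psi(e)$ is the sum of $|fv(d)|$ over all occurrences of subexpressions $d$ whose top constructor is logical.

**Lemma 1.** Structural reduction terminates modulo $\equiv$. If $\mathsf w\in R$, then $H$ is invariant under $\equiv$ and strictly decreases at every structural step.

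*Proof.* Let $\mathsf w\in R$. The congruence only rearranges blocks of weakenings or blocks of contractions, so it preserves $H$.

A γ-step preserves $\Phi$. It lowers $\Psi$ by one, because at the constructor of $F$ the free variables $y,z$ are replaced by $x$.

The other steps do not increase $\Psi$. Each of them either brings a new non-weakening constructor into the body of a weakening, or deletes a weakening that contributed to $\Phi$. None creates a counted pair, so $\Phi$ decreases.

For $R=\{\mathsf c\}$, sum over all contractions the number of non-contraction constructors in the body. This sum is invariant under $\equiv$ and decreases under $\gamma$ and $\gamma_0$. ∎

Write $\{u/x\}$ for ordinary substitution on pure expressions. Define *erasure* by

$$(x\odot e)^\flat=e^\flat,\qquad(x<^y_ze)^\flat=e^\flat\{x/y,x/z\},$$

letting it commute with the other constructors. We regard $e^\flat$ as an expression of the calculus with $R=\emptyset$. Structural steps and $\equiv$ preserve $e^\flat$. Induction on the definitions of substitution and append gives

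$$(e[t/x])^\flat=e^\flat\{t^\flat/x\},\qquad(k@k')^\flat=k^\flat@k'^\flat.\tag{1}$$

**Lemma 2 (lifting).** In the completed cube, suppose $t^\flat\to p$ by a rule $r\in\{\beta,\sigma,\pi\}$. Then structural steps followed by one $r$-step take $t$ to some $t'$ with $t'^\flat=p$.

*Proof.* By Lemma 1, assume that no structural step applies to $t$. Consider the cut of $t$ corresponding to the redex, and the maximal list of resource operators at the top of either component.

This list does not start with a weakening, by $\omega$. No contraction in it is followed by a weakening, by $\gamma\omega_1$, $\gamma\omega_2$ and $\equiv$. So it contains only contractions. By $\gamma$, it is empty if it is followed by an abstraction or a selection.

According to $r$, the cut therefore has the form $(\lambda x.v)(C[u::k])$, $u(\hat x.v)$ or $(C[uk])k'$. Contract it. The result erases to $p$ by (1), since the pure rules commute with renaming of free variables. In natural deduction, the same argument produces a redex $(\lambda x.M)L$. ∎

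## 4. The system $\mathcal Q$

Types are

$$\tau,\rho::=\bullet\mid A\to_\varepsilon B,$$

where $A,B$ are nonempty finite multisets of types and $\varepsilon\in\{0,1\}$.

An environment maps variables to finite multisets, almost all empty. Sums are taken pointwise, and $\Gamma,x:A$ presupposes $\Gamma(x)=[\,]$. Judgements are $\Gamma\vdash t:\tau$ and $\Gamma;A\vdash k:\tau$, where the *stoup* $A$ is nonempty.

A premise $\Gamma\vdash t:[\tau_1,\dots,\tau_n]$ abbreviates $n\ge1$ premises $\Gamma_i\vdash t:\tau_i$ with $\sum_i\Gamma_i=\Gamma$. Put $\varepsilon(k)=1$ if $k^\flat$ is a selection, and $\varepsilon(k)=0$ otherwise.

$$\frac{}{\Gamma+x:[\tau]\vdash x:\tau}\,(\mathrm{var})\qquad
\frac{\Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x.t:A\to_\varepsilon B}\,(\mathrm{abs})\qquad
\frac{\Gamma,x:A\vdash t:\tau}{\Gamma\vdash\lambda x.t:\bullet}\,(\mathrm{abs}_\bullet)$$

$$\frac{\Gamma\vdash t:A\qquad\Delta;A\vdash k:\tau}{\Gamma+\Delta\vdash tk:\tau}\,(\mathrm{cut})\qquad
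\frac{\Gamma,x:A\vdash t:\tau}{\Gamma;A\vdash\hat x.t:\tau}\,(\mathrm{sel})$$

$$\frac{\Gamma\vdash u:\sum_{i\in I}A_i\qquad\Delta;\sum_{i\in I}B_i\vdash k:\tau\qquad I\ne\emptyset,\quad\varepsilon_i\ge\varepsilon(k)}{\Gamma+\Delta;\ [A_i\to_{\varepsilon_i}B_i]_{i\in I}+D\vdash u::k:\tau}\,(\mathrm{cons})$$

$$\frac{\Gamma\vdash e:\tau}{\Gamma+x:X\vdash x\odot e:\tau}\,(\mathrm{weak})\qquad
\frac{\Gamma,y:Y,z:Z\vdash e:\tau}{\Gamma+x:(Y+Z)\vdash x<^y_ze:\tau}\,(\mathrm{cont})$$

The multisets $D,X,Y,Z$ may be empty. The last two rules also apply to contexts, leaving the stoup unchanged. A derivation is *full* if $X\ne[\,]$ in every (weak).

Rule instances are called *nodes*. We use four measures.

- $\operatorname{cost}(\Pi)$ is the sum of the costs of the nodes. An (abs) costs $(1,1+\varepsilon)$, a (cut) costs $(0,\varepsilon(k))$, and all other nodes cost $(0,0)$.
- $N(\Pi)$ counts the nodes other than (cont).
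- $m(\Pi)$ counts the *marked* nodes, namely (abs), $(\mathrm{abs}_\bullet)$, (sel) and (cons).
- $P(\Pi)$ counts the unordered pairs of incomparable marked nodes. Two nodes are *comparable* if they lie on a common branch.

An (abs) node pays for one β-step and for the one or two σ-redexes that the step creates. Its target is a multiset because the step happens once even if its result is used many times. The index set $I$ lets several derivations of one context be merged, which is needed for $\pi$.

**Lemma 3.**

(a) The following operations preserve the tree, cost and fullness of a derivation: enlarging its environment; enlarging its stoup; deleting the declaration of a variable that is not free in the subject.

(b) Let $p$ be pure and let $y,z$ be undeclared in $\Gamma$. A derivation of $p\{x/y,x/z\}$ in environment $\Gamma$ can be relabelled as one of $p$ in an environment $\Gamma',y:Y,z:Z$ with $\Gamma=\Gamma'+x:(Y+Z)$.

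(c) Every constructor of the subject is typed by at least one node.

(d) Let $\mathsf w\in R$. Every expression $e$ satisfies
$$|fv(e)|+\#\text{contractions}\ \le\ \#\text{variable constructors}+\#\text{weakenings}.\tag{2}$$
If $\Pi$ is a full derivation of $e$ in environment $\Gamma$, then $|fv(e)|\le N(\Pi)$, and $\Gamma(x)\neq[\,]$ for all $x\in fv(e)$.

*Proof.* For (a), surplus declarations are added or removed at (var) nodes. A larger stoup is absorbed by $D$ in (cons), or by the declaration of the bound variable in (sel).

For (b), restore the original variable at each (var) node. Part (c) holds because every family of premises is nonempty.

Part (d) follows by induction on $e$, together with (c). In the contraction case, both bound variables are free in the body, so the contraction lowers the number of free variables by one. ∎

We often use (a) silently to restore a required environment.

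**Lemma 4.** A derivation of $e^\flat$ yields a derivation of $e$ with the same environment, stoup, type and cost.

*Proof.* Use induction on $e$. For a weakening take $X=[\,]$. For a contraction use Lemma 3(b). For a logical constructor use the same rule, noting that $\varepsilon(k)=\varepsilon(k^\flat)$. ∎

## 5. Quantitative subject reduction

**Lemma 5 (substitution).** Suppose $x\notin fv(t)$ and, if $\mathsf c\in R$, that $fv(e)\cap fv(t)=\emptyset$. Let $\Pi$ type $e$ in environment $\Gamma,x:[\tau_j]_{j\in J}$, where $J$ may be empty. Let $\Sigma_j$ derive $\Delta_j\vdash t:\tau_j$.

Then $e[t/x]$ has a derivation $\Pi'$ in environment $\Gamma+\sum_j\Delta_j$, with the same stoup and type, such that:

(i) On nodes for logical constructors, $\Pi'$ is $\Pi$ with some of the $\Sigma_j$ grafted at leaves, each at most once. These nodes keep their costs.

(ii) If $\mathsf w\in R$ and $\Pi$ and the $\Sigma_j$ are full, then $\Pi'$ is full and $N(\Pi')\le N(\Pi)+\sum_jN(\Sigma_j)$.

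*Proof.* Use induction on the recursion defining $e[t/x]$.

If $e=x$, take a $\Sigma_j$ of the required type. If $e$ is another variable, use (var).

If the top constructor is logical, distribute the $\Sigma_j$ among the premises according to their declarations of $x$. Apply induction and reapply the rule. Substitution does not change $\varepsilon(k)$. A weakening or contraction on another variable is treated in the same way. If such a weakening disappears, enlarge the environment instead.

If $e=x\odot d$, delete $x$ from the environment of the premise. For each $y\in fv(t)\setminus fv(d)$, apply (weak) with multiset $\sum_j\Delta_j(y)$. Under the hypotheses of (ii), $J$ is nonempty. By Lemma 3(d), the new multisets are then nonempty, and there are at most $\sum_jN(\Sigma_j)$ new nodes.

If $e=x<^{x_1}_{x_2}d$, the premise declares $x_1:Y$ and $x_2:Z$ with $Y+Z\subseteq[\tau_j]_j$. Delete $x$ from its environment. Choose disjoint subfamilies of the $\Sigma_j$ for $Y$ and $Z$. Restrict their environments to $fv(t)$ and rename them into derivations of $t_1$ and $t_2$. Apply induction twice, then apply (cont) for each variable of $t$. These last nodes do not count towards $N$. ∎

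**Lemma 6 (append).** Suppose $\Pi_j$ derives $\Gamma_j;A_j\vdash k:\tau_j$ for $1\le j\le n$, and $\Sigma$ derives $\Delta;[\tau_1,\dots,\tau_n]\vdash k':\tau$. Then
$$\textstyle\sum_j\Gamma_j+\Delta;\ \sum_jA_j\vdash k@k':\tau$$
has a derivation obtained as follows. For each constructor on the spine of $k$, its $n$ nodes are merged into one, or deleted if append drops the constructor. One new (cut), with right premise $\Sigma$, becomes the premise of the merged (sel). All other subderivations are kept.

*Proof.* Use induction on $k$.

If $k=\hat x.v$, the premises of the $\Pi_j$ together give $\sum_j\Gamma_j,x:\sum_jA_j\vdash v:[\tau_j]_j$. Apply (cut) with $\Sigma$, then (sel).

If $k=u::k_0$, apply induction to the $n$ derivations of $k_0$. Then apply (cons) once, using all the derivations of $u$, the disjoint union of the index sets, and the sum of the multisets $D$. The side condition holds because $\varepsilon(k_0@k')=\varepsilon(k_0)$.

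For a weakening or contraction, apply induction and then the rule once, with the multisets summed. If append drops the weakening, enlarge the environment instead. ∎

The *weight* of a π-step $(C[tk])k'\to C[t(k@k')]$ is $\ell(k)$.

**Proposition 7.** Let $\Pi$ type $e$, and let $e\to e'$ or $e\equiv e'$. Then $e'$ has a derivation $\Pi'$ with the same environment, stoup and type, for which none of $\operatorname{cost},m,P$ increases. Moreover:

- a β-step lowers the first coordinate of the cost, and a σ-step lowers the second;
- a β-, σ- or μ-step lowers $m$;
- a π-step lowers $P$ by at least its weight;
- if $\mathsf w\in R$ and $\Pi$ is full, then $\Pi'$ is full and $N(\Pi')\le N(\Pi)$.

*Proof.* We transform every subderivation that types the rewritten occurrence. These are disjoint, and there is at least one by Lemma 3(c).

The rest of $\Pi$ stays valid and becomes no more costly. Indeed, no step increases $\varepsilon(k)$ for any context $k$: only $\mu$ can change this value, and a μ-redex has value 1.

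In each case there will be a partial surjection $f$ from the marked nodes of $\Pi$ onto those of $\Pi'$, sending comparable nodes to comparable or equal nodes. It is the identity on retained nodes unless stated otherwise. Choosing one preimage for each marked node of $\Pi'$ embeds its incomparable pairs into those of $\Pi$. Hence neither $m$ nor $P$ increases.

*Rule β.* Move the (cont) nodes of $C$ past the cut. This reduces the case to that of $(\lambda x.t)(u::k)$.

Let the stoup be $[A_i\to_{\varepsilon_i}B_i]_{i\in I}+D$. Discard the derivations of $\lambda x.t$ belonging to $D$. The others end in (abs), with premises $\Gamma_i,x:A_i\vdash t:B_i$. Together these type $t$ with $\sum_iB_i$ under $x:\sum_iA_i$. Cut them with the derivation of $k$, apply (sel), and cut with the derivations of $u$.

One (cut), one (cons) and $|I|\ge1$ nodes (abs) have been replaced by two (cut) nodes and one (sel). The old nodes cost at least $(1,1+\varepsilon(k))$. The new ones cost $(0,1+\varepsilon(k))$. Thus the cost and $m$ decrease as claimed, and $N$ does not increase.

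Let $f$ send these (abs) nodes to the new (sel), and be undefined on the (cons). All the derivations of $t$ that we kept lie in the subderivation of the new (sel), so comparability is preserved.

*Rule σ.* Remove the (sel) and the (cut), which costs $(0,1)$. Apply Lemma 5. Grafting preserves comparability.

*Rule μ.* The derivation of $\hat x.xk$ with stoup $A$ contains a derivation of $k$ with a stoup $A'\subseteq A$. Keep only that derivation, delete $x$ from its environment, and enlarge its stoup. A (sel) has disappeared.

*Rule π.* The term $C[tk]$ is typed $n\ge1$ times. Strip the (cont) nodes of $C$ from these derivations. What remains gives derivations of $t:A_j$, and of $k$ with stoup $A_j$, for $1\le j\le n$.

Apply Lemma 6 and cut the result with all the derivations of $t$. Then apply the contractions of $C$ once, with summed multisets.

The $n+1$ old cuts cost $(0,n\varepsilon(k)+\varepsilon(k'))$. The two new ones cost $(0,\varepsilon(k)+\varepsilon(k'))$. Merging preserves fullness and does not increase $N$. Let $f$ send each marked spine node to the node into which it is merged. This preserves comparability.

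Let $s$ be the (sel) node ending the spine of $k'$. In $\Pi'$, it is comparable with each of the $\ell(k)$ merged marked nodes. In $\Pi$, it is incomparable with all their preimages, which lie in other premises of the outer cut. Hence $P$ drops by at least $\ell(k)$.

*Structural rules and $\equiv$.* The tree of logical nodes is kept, so $\operatorname{cost}$, $m$ and $P$ are unchanged.

- For $\gamma$, apply (cont) to every premise typing the expression in the hole. Delete $y,z$ from the other premises and reapply the rule of $F$.
- For $\gamma_0$, the reduct is typed by (var).
- For $\omega$, remove the (weak) nodes ending the premises for the hole. There is at least one. Reapply the rule of $F$, followed by one (weak) with the summed multiset if the weakening survives.
- For $\gamma\omega_1$ and $\equiv$, permute the nodes or reassociate the sums of multisets.
- For $\gamma\omega_2$, remove both nodes, delete the declarations of $x,y$, and rename $z$ to $x$.

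Each operation preserves fullness and does not increase $N$. ∎

**Corollary 8.** If $\Pi$ types a sequent term $t$, then $t$ is SN. Every reduction from $t$ satisfies
$$(\#\beta,\#\sigma)\le\operatorname{cost}(\Pi),\qquad\#\beta+\#\sigma+\#\mu\le m(\Pi),\qquad\sum_{\pi\text{-steps}}\text{weight}\le\binom{m(\Pi)}2.$$

*Proof.* Iterate Proposition 7. Weights are positive, so a reduction has finitely many logical steps. By Lemma 1 it is finite. ∎

## 6. Derivations of optimal cost

Call a derivation *simple* if every (cons) has $|I|=1$ and $D=[\,]$. In a simple derivation, every cons has a singleton stoup. Changing environments by Lemma 3(a) preserves simplicity.

We use the following operation of *undoing a substitution*. Let $v,u$ be pure with $x\in fv(v)\setminus fv(u)$, and take a derivation of $v\{u/x\}:\tau$. Its subderivations for the substituted copies of $u$ have types forming a multiset $A$, which is nonempty by Lemma 3(c).

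Cut these subderivations off and replace them by (var) nodes for $x$. Leave at those nodes any declarations of variables outside $fv(u)$. No variable of $fv(u)$ is bound on the way to the root. We therefore obtain derivations of $\Gamma,x:A\vdash v:\tau$ and $\Delta\vdash u:A$. Their total cost is the original cost, and simplicity is preserved.

**Proposition 9.** Let $t$ be a pure sequent term with no infinite $\beta\sigma\pi$-reduction. There are a simple derivation $\Pi$ of $t$ and a $\beta\sigma\pi$-reduction from $t$ with $(\#\beta,\#\sigma)=\operatorname{cost}(\Pi)$.

A pure SN natural deduction term has a derivation, and a reduction whose length is the first coordinate of its cost.

*Proof.* Reduction is finitely branching, so the longest $\beta\sigma\pi$-reduction from $t$ has finite length. Use induction on this length, then on the size of $t$. The hypothesis applies to reducts and to proper subterms. The following cases are exhaustive.

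1. **$t=x$.** Use (var) and the empty reduction.

2. **$t=\lambda x.v$.** Take the derivation and reduction for $v$. Make the declaration of $x$ nonempty and apply $(\mathrm{abs}_\bullet)$.

3. **$t=y(u_1::\dots::u_n::\hat x.v)$ with $n\ge1$.** Take derivations of $u_i:\tau_i$ and of $v$. Let $B_n$ be the declaration of $x$ in the latter, made nonempty if necessary. Put $B_{i-1}=[\,[\tau_i]\to_1B_i\,]$. Apply (sel), then (cons) $n$ times, then (cut) with $y:B_0$. The new nodes cost nothing. Concatenate the reductions of the subterms.

4. **$t=u(\hat x.v)$ with $x\in fv(v)$.** Apply induction to $v\{u/x\}$ and undo the substitution. Apply (sel) and (cut), which adds $(0,1)$ to the cost. Prefix the σ-step to the reduction.

5. **$t=u(\hat x.v)$ with $x\notin fv(v)$.** Apply induction to $u$ and $v$. If $u$ gets type $\rho$, declare $x:[\rho]$ in the derivation of $v$. Apply (sel) and (cut), which adds $(0,1)$. Perform the reduction of $u$, then the σ-step, then the reduction of $v$.

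6. **$t=(\lambda x.v)(u::k)$.** Apply induction to $u(\hat x.vk)$. Its derivation consists of derivations of $u:A$, of $v:B$, and of $k$ with stoup $B$. They are joined by a (sel) and by two cuts of total cost $(0,1+\varepsilon(k))$.

   Since $x\notin fv(k)$, we may move the whole declaration $x:A$ to the derivations of $v$. Give $\lambda x.v$ the type $A\to_{\varepsilon(k)}B$, at cost $(1,1+\varepsilon(k))$. A simple (cons) and a cut of cost zero now type $t$. The cost has risen by $(1,0)$. Prefix the β-step.

7. **$t=(uk)k'$ with $k'$ a cons.** Let the spine of $k$ end in $\hat x.v$, and apply induction to $u(k@k')$. Its derivation has exactly one node for the cut $vk'$ at the end of the spine. By simplicity, this node has one premise $v:\rho$ and a premise for $k'$ with stoup $[\rho]$.

   Move any declaration of $x$ from the second premise to the first, and remove this cut. The rules (sel), (cons) and (cut) pass on the result type unchanged, so we obtain a derivation of $uk:\rho$. Cut it with the derivation of $k'$. The cost is unchanged. Prefix the π-step.

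For natural deduction, the rules (var), (sel), (cons) and (cut) give a derived rule of cost zero:
$$\frac{\Gamma\vdash M:A\to_1[\tau]\qquad\Delta\vdash L:A}{\Gamma+\Delta\vdash ML:\tau}\,(\mathrm{app}).$$
Use the same induction, typing every application by (app). Abstractions and terms $yL_1\cdots L_n$ are treated as in cases 1–3.

For $(\lambda x.M)LL_1\cdots L_n$, apply induction to $M\{L/x\}L_1\cdots L_n$. Its derivation contains exactly one subderivation for the head $M\{L/x\}$.

If $x\in fv(M)$, undo the substitution there. Otherwise, take a derivation of $L:\rho$ and its reduction by induction, declare $x:[\rho]$, and perform that reduction first. In either case, rebuild the head with (abs) and (app). Any change of environment passes through the remaining (app) nodes. The one new (abs) accounts for the head β-step. ∎

## 7. Proof of Theorem B

We recall $\cap_R$ from [1]. Its types are atoms and arrows $\alpha\to\tau$, where $\alpha$ is a nonempty finite *set* of types. A basis assigns such sets to finitely many variables.

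The axiom is $\Gamma,x:\alpha\vdash x:\tau$ for $\tau\in\alpha$, with $\Gamma$ empty if $\mathsf w\in R$. From $\Gamma,x:\alpha\vdash t:\tau$ one infers $\Gamma\vdash\lambda x.t:\alpha\to\tau$ and $\Gamma;\alpha\vdash\hat x.t:\tau$. The binary rules are

$$\frac{\Gamma\vdash M:\alpha\to\tau\quad\Delta\vdash L:\alpha}{\Gamma\sqcup\Delta\vdash ML:\tau}\qquad
\frac{\Gamma\vdash t:\alpha\quad\Delta;\alpha\vdash k:\tau}{\Gamma\sqcup\Delta\vdash tk:\tau}\qquad
\frac{\Gamma\vdash t:\alpha\quad\Delta;\alpha'\vdash k:\tau}{\Gamma\sqcup\Delta;\{\alpha\to\rho\}_{\rho\in\alpha'}\vdash t::k:\tau}.$$

Here $\Gamma\vdash t:\alpha$ means one premise for each element of $\alpha$, with bases that have a common domain and pointwise union $\Gamma$. The operation $\sqcup$ is pointwise union, and requires disjoint domains if $\mathsf c\in R$. Weakening adds a declaration $x:\alpha$. Contraction replaces $y:\alpha,z:\alpha'$ by $x:\alpha\cup\alpha'$.

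**Known theorem** ([3] for natural deduction; [4], strict variant, for sequents). *A term of $\lambda_\emptyset$ or $\lambda^{\mathsf{Gtz}}_\emptyset$ is SN if and only if it is typeable in $\cap_\emptyset$.*

In $\cap_\emptyset$, bases can be enlarged by new variables or new types. So it makes no difference whether the premises of a rule share one basis.

**Lemma 10.** A term $t$ is typeable in $\cap_R$ if and only if $t^\flat$ is typeable in $\cap_\emptyset$.

*Proof.* For the forward direction, use induction on the derivation. A weakening becomes an enlargement of the basis. A contraction becomes the identification of two variables, whose sets of types are united.

For the converse, suppose $e^\flat$ is typed in a basis $\Gamma$ declaring all of $fv(e)$. We show by induction on $e$ that $e$ has the same stoup and type in $\cap_R$, in the basis $\Gamma|_{fv(e)}$.

Variables and weakenings are immediate. For $x<^y_zd$, type $d^\flat$ by giving both $y$ and $z$ the set $\Gamma(x)$. Apply induction and then contract. For a logical constructor, let all premises share $\Gamma$, apply induction, and reapply the rule. If $\mathsf c\in R$, well-formedness gives the required disjointness.

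A bound variable can be missing from a restricted basis only if $\mathsf w\notin R$. In that case, add it along a branch up to an axiom, following the function premise of applications and the context premise of cuts and conses. ∎

**Equivalence of (1), (2), (3) and (5).** Corollary 8 gives (3)⇒(1). Proposition 9 and Lemma 4 give (5)⇒(3).

If $t$ is SN, Lemma 2 shows that $t^\flat$ has no infinite $\beta\sigma\pi$-reduction. So $t^\flat$ is typeable by Proposition 9, and SN by Corollary 8. This proves (1)⇒(5).

Lemma 10 and the known theorem give (2)⇔(5).

**Full derivations.** Clearly (4)⇒(3). For the converse, we may assume that $t$ is a sequent term, replacing $M$ by $M^\circ$. Define a pure expression $e^\sharp$ like $e^\flat$, except that

$$(x\odot u)^\sharp=x(\hat a.u^\sharp),\qquad(x\odot k)^\sharp=\hat y.x(\hat a.y\,k^\sharp)\qquad(a,y\text{ fresh}).$$

By (3)⇒(2), $t$ is typeable in $\cap_R$. The forward induction of Lemma 10 then types $t^\sharp$ in $\cap_\emptyset$. Indeed, once $x$ is declared, the two displayed expressions can be given the stoup and type of $u^\sharp$ and $k^\sharp$ respectively. Hence $t^\sharp$ is SN, and has a $\mathcal Q$-derivation by Proposition 9.

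We show by induction on $e$ that a $\mathcal Q$-derivation of $e^\sharp$ yields a full derivation of $e$ with the same environment, stoup and type.

For logical constructors, reuse the rule, noting that $\varepsilon(k)\le\varepsilon(k^\sharp)$. For contractions, use Lemma 3(b). For a weakening, the cut with head $x$ types $x$ with a nonempty multiset $X$. Apply induction to the subderivation for $u^\sharp$ or $k^\sharp$. Delete the fresh variables, enlarge the stoup if necessary, and apply (weak) with $X$.

**The exact formula.** Proposition 9 gives a derivation of $t^\flat$ and a reduction from $t^\flat$ whose counts equal its cost. Lemma 4 transfers the derivation to $t$, and Lemma 2 transfers the reduction. Neither changes these numbers.

By Corollary 8, the counts of every reduction are at most the cost of every derivation. So this reduction is maximal, this derivation is minimal, and their common value depends only on $t^\flat$. ∎

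## 8. Proof of Theorem A

For a context $k$, put $\delta_k=\lambda f.\,f<^g_h\big(g(h::k)\big)$. Define

$$T_1=\delta_\iota\,\Big(a<^y_z\big(\delta_{y::\iota}::z::\iota\big)\Big),\qquad
T_2=\Big(a<^y_z\big(y(z::\hat x.\delta_{x::\iota})\big)\Big)\,(\delta_\iota::\iota).$$

Every variable is used exactly once and there is no weakening. Both terms are therefore well formed for $R=\{\mathsf c\}$ and for $R=\{\mathsf c,\mathsf w\}$.

**Both terms are normal for the original rules.** The body of every contraction is a cut or cons with one bound variable in each component. So no structural rule applies. The congruence can only swap the two bound variables of a contraction, which does not affect this.

No selection has a cut as its body, so $\mu$ does not apply. Every cut except the root has a variable as head and a cons as context, so it is not a redex. At the root, a contraction blocks $\beta$ in $T_1$ and blocks $\pi$ in $T_2$.

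The same inspection shows that $T_1$ stays normal if only $\pi$ is generalised, and that $T_2$ stays normal if only $\beta$ is generalised.

**Neither term is typeable.** Move the contraction on $a$ to the root:

$$U_1=a<^y_z\Big(\delta_\iota(\delta_{y::\iota}::z::\iota)\Big),\qquad
U_2=a<^y_z\Big(\big(y(z::\hat x.\delta_{x::\iota})\big)(\delta_\iota::\iota)\Big).$$

Then $U_i\to_\gamma T_i$ at the root. With the original rules,

$$\delta_k(\delta_l::k')\to_\beta\cdot\to_\sigma\big(C[\delta_{l_1}(\delta_{l_2}::k)]\big)k',$$

where $l_1,l_2$ are renamed copies of the context $l$, and $C$ contracts their free variables. The reduct contains another cut of the initial form. Hence no term containing such a cut is SN.

The term $U_1$ contains such a cut. After one original π-step, $U_2$ contains $\delta_{x::\iota}(\delta_\iota::\iota)$. So neither $U_i$ is SN, for the original or the completed rules. By Theorem B, $T_i^\flat=U_i^\flat$ is not SN, and therefore $T_i$ is not typeable in $\cap_R$.

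Finally, a system characterising SN for the original rules must type $T_i$ and reject $U_i$. Its typeability is therefore not preserved by root γ-expansion. ∎

The proof in [1] misses these terms because its grammar of sequent normal forms contains no cut with a contraction at the top of a component.

## 9. Proof of Theorem C

Write $t\iota^j$ for $(\cdots(t\iota)\cdots)\iota$, with $j$ cuts.

### Logical steps

Corollary 8 gives at most $m+\binom m2=\binom{m+1}2$ logical steps.

For sharpness, type $x\iota^m$ using only the type $\bullet$ and singleton stoups. This derivation has exactly $m$ marked nodes. For $j\ge1$, we have
$$t\iota^j\to_\pi^{\,j-1}t(\hat y.y\iota^{j-1}).$$
Using this for $j=m,m-1,\dots,1$ gives $\binom m2$ π-steps. The $m$ cuts are then removed by $m$ σ-steps, innermost first. All these terms are well formed for every $R$. This proves (1).

### The cubic upper bound

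For $R=\emptyset$, the bound follows from (1). Let $\mathsf w\in R$.

By Proposition 7 and Lemma 3(c), every reduct of $t$ has at most $N$ non-contraction constructors. By inequality (2), it has at most $N$ contractions, and each subexpression has at most $N$ free variables. Throughout the reduction, therefore,
$$\Phi\le2N^2,\qquad\Psi\le N^2,\qquad0\le H\le3N^2.$$

Each structural step lowers $H$. There are at most $N$ steps $\beta,\sigma,\mu$, and each raises $H$ by at most $3N^2$.

Consider a π-step of weight $\ell$. It creates no constructor, and the body of each surviving weakening keeps all its non-weakening constructors. So $\Phi$ does not increase. In $\Psi$, only the summands for the two cuts and the $\ell$ logical spine constructors can change. Thus $H$ rises by at most $(\ell+2)N\le3\ell N$.

By Corollary 8, the weights sum to at most $\binom N2$. Adding the logical steps, the total length is at most
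$$3N^2+3N^3+3N\binom N2+\binom{N+1}2=\tfrac92N^3+2N^2+\tfrac12N\le7N^3.$$

### The cubic lower bound

Let $C$ be the list $a_1<^{y_1}_{z_1}\cdots a_n<^{y_n}_{z_n}$. Define
$$v_0=x_0(y_1::z_1::\dots::y_n::z_n::\iota),\qquad v_{i+1}=x_{i+1}(\hat x_i.v_i).$$
The term $(C[v_n])\iota^n$ is well formed for $R=\{\mathsf c,\mathsf w\}$.

Put $\tau_0=\bullet$ and $\tau_{j+1}=[\bullet]\to_1[\tau_j]$. Give every $x_i$ the type $\tau_{2n}$, and every $y_j,z_j$ the type $\bullet$. This gives a full derivation with one node per constructor, so $N=O(n)$.

With the original rules,
$$\begin{aligned}
(C[v_{i+1}])\iota^n
&\to_\gamma^{\,n}\big(x_{i+1}(C[\hat x_i.v_i])\big)\iota^n\\
&\to_\pi^{\,n}x_{i+1}(C[\hat x_i.v_i\iota^n])\\
&\to_\gamma^{\,n}x_{i+1}(\hat x_i.C[v_i\iota^n])\\
&\to_\gamma^{\,n^2}x_{i+1}\big(\hat x_i.(C[v_i])\iota^n\big).
\end{aligned}$$
Repeating this for $i=n-1,\dots,0$ takes more than $n^3$ steps. This completes (2).

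### The exponential lower bound

In $\lambda_{\mathsf c}$, put
$$\mathsf I=\lambda b.b,\qquad\delta=\lambda f.f<^g_h(gh),\qquad M_0=a,\qquad M_{j+1}=(\delta\mathsf I)M_j.$$

Let $\rho=[\bullet]\to_1[\bullet]$ and $\rho'=[\rho]\to_1[\rho]$. The term $\mathsf I$ has both types, and $\delta$ has type $[\rho',\rho]\to_1[\rho]$. Hence $\delta\mathsf I$ has type $\rho$. It follows that $x<^y_zM_n$ has a derivation with $O(n)$ nodes, including its (cont) nodes. The derivation is full because there is no weakening.

Let $C$ be a list of contractions that binds no variable of the term in its hole. Then
$$\begin{aligned}
C[(\delta\mathsf I)M_j]
&\to_\gamma^*(\delta\,(C[\mathsf I]))M_j\\
&\to_\beta\big(C'[(C_1[\mathsf I])(C_2[\mathsf I])]\big)M_j\\
&\to_\gamma^*\cdot\to_\beta\big(C'C_1C_2[\mathsf I]\big)M_j\\
&\to_\gamma^*\cdot\to_\beta C'C_1C_2[M_j].
\end{aligned}$$
Here $C_1,C_2$ are renamed copies of $C$, and $C'$ contracts their free variables. In each of the last two lines, the contractions are pushed under the abstraction of $\mathsf I$ before it is applied.

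The new list again binds no variable of the term in its hole, and it is at least twice as long as $C$. After $n$ rounds, $x<^y_zM_n$ has become the variable $a$ under at least $2^n$ contractions. Rule $\gamma_0$ removes these one at a time.

The embedding $(\cdot)^\circ$ transfers this example to $\lambda^{\mathsf{Gtz}}_{\mathsf c}$, using only its original rules. This proves (3). ∎
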